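\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rigidity of maximal pencils of multihamiltonian structures of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bolsinov, Konyaev and Matveev used geodesically equivalent metrics to construct a pencil of Poisson brackets of hydrodynamic type of dimension $(n+1)(n+2)/2$. We prove a converse: for $n\ge3$, any three compatible brackets in general position at one point locally belong to this pencil. Up to a conformal factor, this follows from the Nijenhuis condition alone. Among pencils with scalar centraliser, theirs has the largest dimension and is the only one of that dimension. We also strengthen their uniqueness theorem for polynomial pencils. Its non-degeneracy assumption can be removed. For $n\ge4$ and simple spectrum, $n+1$ brackets instead of $n+2$ already force geodesic compatibility, and $n$ brackets do not.
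\end{abstract}

{\bf MSC classes:} 37K10, 37K25, 53A20, 53B10, 53B30

\tableofcontents

\section{Introduction}

The paper \cite{BKM} shows that geodesically equivalent metrics, one of which is flat, give compatible Poisson brackets of hydrodynamic type. Two distinguished pencils arise in this way. The first has dimension $(n+1)(n+2)/2$ and cannot be enlarged. The second has dimension $n+2$, is polynomial in one Nijenhuis operator, and is unique if that operator is differentially non-degenerate. We ask which other pencils are forced to come from this construction.

Pairs of compatible brackets are not, since they depend on arbitrary functions \cite{Fer,Mok}. The uniqueness results we know for the first pencil assume that a large part of it is already present. Both \cite[Corollaries 5.1--5.3]{BKM} and Konyaev's later classification \cite{Kon}, which also covers non-symmetric operators, start from the space of \emph{all} constant symmetric matrices. The classification in \cite{BKM3} requires compatible third-order terms.

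We show that three metrics suffice, with no coordinates given in advance (Theorem \ref{t1}). As a consequence, maximality by inclusion becomes maximality by dimension (Theorem \ref{t2}). Theorems \ref{t3} and \ref{t4} treat the second pencil. All four proofs rest on one observation: the Nijenhuis condition says that certain operators built from $\nabla L$ commute with $L$. This reduces much of the problem to linear algebra and avoids normal forms for $L$.

\section{Basic definitions and main results}

Let $g=\ip\cdot\cdot$ be a metric of any signature on a connected manifold $M$ of dimension $n\ge2$. All objects are smooth. Metrics $g$ and $gL^{-1}$ of constant curvatures $K$ and $\bar K$ are \emph{Poisson-compatible} if $L$ is a Nijenhuis operator and $g(\alpha\Id+\beta L)^{-1}$ has constant curvature $\alpha K+\beta\bar K$ wherever it is defined. This is equivalent to compatibility of the corresponding brackets \cite{Mok}.

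We write $u\odot v=u\otimes v+v\otimes u$, and identify a self-adjoint operator $L$ with the symmetric $(2,0)$-tensor $h=Lg^{-1}$. Such an $L$ is \emph{geodesically compatible} with $g$ if $\nabla^g_uL=\lambda\odot u$ for some vector field $\lambda$.

A \emph{Nijenhuis pencil} here is a vector space $\cL\ni\Id$ of self-adjoint Nijenhuis operators. It is a \emph{Poisson pencil} if the metrics $gL^{-1}$, $L\in\cL$, are pairwise Poisson-compatible wherever they are defined. Let $\cS$ be the space of tensors
\begin{equation}\label{std}
h^{ij}=a^{ij}+b^ix^j+b^jx^i-Kx^ix^j,\qquad a^{ij}=a^{ji},
\end{equation}
with constant $a,b,K$. By \cite[Theorems 1 and 3]{BKM}, the non-degenerate elements of $\cS$ are pairwise Poisson-compatible. Moreover, for any metric $g_0$ with constant components, $\cS g_0$ is the space of operators geodesically compatible with $g_0$. We call $\cL$ \emph{standard} near $p$ if $\cL g^{-1}\subset\cS$ in some local coordinates. We call it \emph{conformally standard} if this holds after multiplying all the tensors by one positive function.

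Our general position assumption concerns only the space of values $\cL(p)$. Let $V$ be an $n$-dimensional space with a non-degenerate symmetric form, and let $\Sym$ be the space of its self-adjoint operators. A subspace $\cA\subset\Sym$ containing $\Id$ is \emph{rigid} if:
\begin{itemize}
\item[(R1)] it has \emph{scalar centraliser}: only scalar operators on $V$ commute with all of $\cA$;
\item[(R2)] every linear map $E:\cA\to\Sym$ with $[E(A),A]=0$ for all $A$ has the form $E(A)=cA+\kappa(A)\Id$, with a constant $c$ and a linear function $\kappa$.
\end{itemize}
Maps as in (R2) are known in algebra as commuting maps \cite{Bre}. Recall that an operator is \emph{gl-regular} if its minimal polynomial has degree $n$.

\begin{Prop}\label{p}
A subspace $\cA\ni\Id$ of $\Sym$ is rigid in each of the following cases:
\begin{itemize}
\item[(a)] it contains $A_1,A_2$ such that $\alpha A_1+\beta A_2$ is gl-regular for all $(\alpha,\beta)\in\C^2\setminus\{0\}$;
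\item[(b)] $n\ge3$ and $\dim\cA\ge n(n-1)/2+2$;
\item[(c)] $n\ge3$ and $\cA\supset\mu\odot V$ for some vector $\mu$ with $\ip\mu\mu\neq0$.
\end{itemize}
The pairs in (a) form a non-empty Zariski open subset of $\Sym\times\Sym$.
\end{Prop}

\begin{Th}\label{t1}
Let $n\ge3$ and let $\cL$ be a Nijenhuis pencil such that $\cL(p)$ is rigid. Then:
\begin{enumerate}
\item $\cL$ is conformally standard near $p$.
\item Suppose that two metrics $gL_1^{-1}$, $gL_2^{-1}$ with $L_i\in\cL$ are defined and non-proportional at $p$, and are Einstein near $p$. (This holds for every Poisson pencil.) Then $\cL$ is standard near $p$. The coordinates are unique up to an affine change, and every Nijenhuis pencil containing $\cL$ is standard in the same coordinates.
\end{enumerate}
\end{Th}

For example, let $g$, $gL_1^{-1}$, $gL_2^{-1}$ be pairwise Poisson-compatible. Then $\Id,L_1,L_2$ span a Nijenhuis pencil \cite[Lemma 3.3]{BKM}. If $L_1(p),L_2(p)$ satisfy (a), then near $p$ there is a flat metric $g_0$ such that all three metrics have the form $g_0L^{-1}$ with $L$ geodesically compatible with $g_0$. Thus the construction of \cite[Theorem 1]{BKM} gives \emph{all} generic triples.

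For large pencils, (R2) is not needed. Let $d\le n/2$ be the maximal dimension of a totally null subspace of $g$.

\begin{Th}\label{t2}
Let $\cL$ be a Nijenhuis pencil with scalar centraliser at every point. Then:
\begin{enumerate}
\item $\dim\cL\le(n+1)(n+2)/2$.
\item If $n\ge3$ and $\dim\cL\ge n(n-1)/2+d+2$, both statements of Theorem \ref{t1} hold at every point.
\item If $n=2$, $\cL$ is a Poisson pencil and $\dim\cL\ge5$, then $\cL$ is standard near every point.
\end{enumerate}
In particular, for every $n\ge2$, the pencil \eqref{std} is locally the only Poisson pencil with scalar centraliser and of dimension $(n+1)(n+2)/2$.
\end{Th}

\begin{Ex}
Let $g$ be Euclidean. The operators $\operatorname{diag}(A,f(x^n))$, with $A$ a constant symmetric matrix of size $n-1$ and $f$ an arbitrary function, form an infinite-dimensional Poisson pencil. Here $\dim\cL(p)=n(n-1)/2+1$. So the centraliser assumption in Theorem \ref{t2} is necessary, and the bound in Proposition \ref{p}(b) is sharp.
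\end{Ex}

Example \ref{e2} below shows that Theorem \ref{t1}(2) fails for $n=2$ and that the number $5$ in Theorem \ref{t2} is sharp. We do not know whether (R1) alone makes every Poisson pencil standard when $n\ge3$.

We turn to polynomial pencils. Write
$$\chi(z)=\det(z\Id-L)=z^n-\sigma_1z^{n-1}-\dots-\sigma_n.$$
The operator $L$ is \emph{differentially non-degenerate} at a point if the $\dd\sigma_i$ are independent there. A Nijenhuis operator is then a companion matrix in the coordinates $\sigma_i$, and in particular is gl-regular \cite{NG}. Define a metric $g_*$ in these coordinates by
\begin{equation}\label{gstar}
g_*^{-1}\bigl(\dd\chi(z),\dd\chi(y)\bigr)=-\frac{\chi(z)-\chi(y)}{z-y}.
\end{equation}
When the eigenvalues $x_i$ serve as coordinates, $g_*=-\sum\chi'(x_i)\,\dd x_i^2$. This is the example of Ferapontov and Pavlov \cite{FP}, in the form given in \cite{BKM}. The metrics $g_*L^{-k}$ are flat for $0\le k\le n$, and $g_*L^{-n-1}$ has constant non-zero curvature.

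Theorem 5 of \cite{BKM} states the converse. Let $L$ be an invertible self-adjoint Nijenhuis operator, differentially non-degenerate almost everywhere, and let the metrics $gL^{-k}$ have these curvature properties. Then $g$ and $L$ are geodesically compatible, and $g=\mathrm{const}\cdot g_*$ near the non-degenerate points. These hypotheses imply that $g$ and $gL^{-1}$ are Poisson-compatible (Lemma \ref{l51}). We show that Poisson-compatibility can replace non-degeneracy.

\begin{Th}\label{t3}
Let $g$ and $gL^{-1}$ be Poisson-compatible, and let $gL^{-k}$ be flat for $k=0,\dots,n$.
\begin{enumerate}
\item If $gL^{-n-1}$ is flat, then $gf(L)^{-1}$ is flat for every polynomial $f$, wherever it is defined.
\item If $gL^{-n-1}$ has constant curvature $K\ne0$, then $L$ is differentially non-degenerate at \emph{every} point and geodesically compatible with $g$, and $g=\mathrm{const}\cdot g_*$.
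\end{enumerate}
\end{Th}

The first statement is an analogue, for operators of arbitrary algebraic type, of the known bound $n+1$ on the number of local Hamiltonian structures of a diagonal system (see \cite{PT} and the references there). For $n\ge4$ the number of metrics can also be reduced.

\begin{Th}\label{t4}
Let $n\ge4$ and let $L$ be an invertible self-adjoint Nijenhuis operator with $n$ distinct complex eigenvalues almost everywhere. Suppose that $gL^{-k}$ is flat for $k=0,\dots,n-1$ and that $gL^{-n}$ has constant curvature $K\neq0$. Then $L$ is geodesically compatible with $g$. Near differentially non-degenerate points, $g^{-1}=4K(L-s\Id)g_*^{-1}$ for a constant $s$.
\end{Th}

With one flat metric fewer, geodesic compatibility fails (Example \ref{e3}).

\section{Proof of Theorem \ref{t1}}

We allow $n=2$ in the lemmas of this section. For a self-adjoint $L$, define self-adjoint operators $D_L(\xi)$, linear in $L$ and in the vector $\xi$, by
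$$
2\ip{D_L(\xi)u}{v}=\ip{(\nabla^g_uL)\xi}{v}+\ip{(\nabla^g_vL)\xi}{u}-\ip{(\nabla^g_\xi L)u}{v}.
$$
This is the unique family of self-adjoint operators satisfying
\begin{equation}\label{D}
\ip{(\nabla^g_uL)v}{w}=\ip{D_L(v)w+D_L(w)v}{u}.
\end{equation}
The tensor $D_L$ and the next lemma are essentially known from the theory of compatible metrics \cite{Dub,Fer,Mok}.

\begin{Lemma}\label{l31}
$L$ is a Nijenhuis operator if and only if $[L,D_L(\xi)]=0$ for all $\xi$.
\end{Lemma}
\begin{proof}
Put $\beta(\xi;u,v)=\ip{[L,D_L(\xi)]v}{u}$, which is skew in $u,v$. Let $\Sigma$ be the cyclic sum of $\beta(w;u,v)$. Substituting \eqref{D} into
$$\mathcal N_L(u,v)=(\nabla^g_{Lu}L)v-(\nabla^g_{Lv}L)u-L(\nabla^g_uL)v+L(\nabla^g_vL)u$$
gives $\ip{\mathcal N_L(u,v)}{w}=2\beta(w;u,v)-\Sigma$. The cyclic sum of the right-hand side is $-\Sigma$. Hence $\mathcal N_L=0$ exactly when $\beta=0$.
\end{proof}

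\begin{Lemma}\label{l32}
Let $W\mapsto A_W$ and $W\mapsto E_W$ be linear maps from a vector space $\mathcal W$ to $\Sym$ with $[E_W,A_W]=0$. If the image of the first map contains a rigid subspace, then $E_W=cA_W+\kappa(W)\Id$ with $c$ constant. In particular, a subspace containing a rigid subspace is rigid.
\end{Lemma}
\begin{proof}
Choose $\mathcal W_0\subset\mathcal W$ that maps isomorphically onto the rigid subspace. After subtracting $cA_W$, we may assume that $E$ is scalar on $\mathcal W_0$. Polarisation gives $[E_W,A_{W_0}]=-[E_{W_0},A_W]=0$ for $W_0\in\mathcal W_0$. By (R1), $E_W$ is scalar.
\end{proof}

Rigidity of $\cL(x)$ is an open condition on $x$. Indeed, choose $\cL_0\subset\cL$ containing $\Id$ and mapping isomorphically onto $\cL(p)$. Conditions (R1) and (R2) for $\cL_0(x)$ say that two linear systems have only their obvious solutions, which form spaces of dimensions $1$ and $\dim\cL_0+1$. This persists near $p$, and Lemma \ref{l32} applies. From now on we work where $\cL(x)$ is rigid.

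\begin{Lemma}\label{l33}
There is a unique symmetric connection $\nabla$ such that every $h=Lg^{-1}$, $L\in\cL$, satisfies
\begin{equation}\label{metr}
\nabla_kh^{ij}=\mu^i\delta^j_k+\mu^j\delta^i_k
\end{equation}
for some vector field $\mu=\mu_L$. The same connection serves for every Nijenhuis pencil containing $\cL$. If $\bar g=gL^{-1}$ is defined, its Levi-Civita connection is $\bar\nabla_uv=\nabla_uv-\bar g(u,v)\mu$.
\end{Lemma}
\begin{proof}
By Lemmas \ref{l31} and \ref{l32},
\begin{equation}\label{Dc}
D_L(\xi)=\ip c\xi L+\ip{\mu_L}{\xi}\Id,
\end{equation}
where the vector field $c$ does not depend on $L$. It is determined by the trace-free part of \eqref{Dc} for any one non-scalar $L$. So it is smooth and does not change when the pencil is enlarged. By \eqref{D}, equation \eqref{Dc} is equivalent to
$$\nabla^g_kh^{ij}=c^iL^j_k+c^jL^i_k+\mu^i\delta^j_k+\mu^j\delta^i_k,$$
which is \eqref{metr} for $\nabla_uv=\nabla^g_uv-\ip uvc$.

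For any symmetric connection satisfying \eqref{metr}, the stated formula gives $\bar\nabla h=0$. This proves the last claim. Taking $L=\Id$ shows that any such connection has the form $\nabla^g-g\otimes c'$. Then \eqref{Dc} holds with $c'$, so $c'=c$.
\end{proof}

Equation \eqref{metr} is the metrisability equation of projective geometry \cite{EM}, except that $\nabla$ is not yet known to preserve a volume form. The next step adapts the use of curvature identities in the Fubini theorem of \cite{BKiM}. We set $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$.

\begin{Lemma}\label{l34}
There are a bilinear form $P$ and functions $\kappa=\kappa_L$, linear in $L$, such that
\begin{equation}\label{R}
R(u,v)w=P(v,w)u-P(u,w)v,\qquad \nabla_k\mu^i=-h^{is}P_{ks}+\kappa\,\delta^i_k .
\end{equation}
If $n\ge3$, then $P$ is symmetric.
\end{Lemma}
\begin{proof}
Let $N_L$ be the operator $u\mapsto\nabla_u\mu_L$, and let $N_0=N_{\Id}$. Fix $u,v$, and put $X=R(u,v)$ and $Yw=\ip vwu-\ip uwv$. The Ricci identity for \eqref{metr} says that $X$ acts on $h$ by $N_Lu\odot v-N_Lv\odot u$. In terms of operators and their $g$-adjoints,
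$$XL+LX^*=N_LY-YN_L^*.$$
Set $N'_L=N_L-LN_0$ and $X'=X+YN_0^*$. The same identity holds for $X'$ and $N'_L$. Since $N'_{\Id}=0$, the operator $X'$ is skew-adjoint, and therefore
\begin{equation}\label{sec}
[X',L]=N'_LY-YN_L'^{\,*}.
\end{equation}
Multiply by $L^k$ and take the trace. We get $\tr\bigl((L^kN'_L-N_L'^{\,*}L^k)Y\bigr)=0$. The operators $Y$ span all skew-adjoint operators, so $L^kN'_L=N_L'^{\,*}L^k$. For $k=0,1$ this says that $N'_L$ is self-adjoint and commutes with $L$.

By Lemma \ref{l32}, $N'_L=\gamma L+\kappa_L\Id$. Now \eqref{sec} says that the skew-adjoint operator $X'+\gamma Y$ commutes with all $L$, so it vanishes by (R1). With $B=N_0+\gamma\Id$ we obtain $X=-YB^*$ and $N_L=LB+\kappa_L\Id$. This is \eqref{R} with $P(u,w)=-\ip{Bu}{w}$.

Finally, the first Bianchi identity reads $\sum_{\rm cyc}\bigl(P(v,w)-P(w,v)\bigr)u=0$. For $n\ge3$ it forces $P$ to be symmetric.
\end{proof}

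\begin{proof}[Proof of Theorem \ref{t1}]
Suppose first that $\nabla$ is flat, and take affine coordinates. Differentiate \eqref{metr} by $x^l$, skew-symmetrise in $k,l$ and contract $j$ with $k$. This gives $\partial_l\mu^i=-K\delta^i_l$ for a function $K$, which is constant because $n\ge2$. Hence $\mu^i=b^i-Kx^i$, and $h$ has the form \eqref{std}. Conversely, every tensor \eqref{std} satisfies \eqref{metr} for the trivial connection. So \emph{the pencil is standard exactly in the affine coordinates of $\nabla$, if these exist}.

In general, \eqref{R} says that the projective Weyl tensor of $\nabla$ vanishes. By Weyl's theorem for $n\ge3$ (see \cite{Eis}), there is locally a 1-form $\Upsilon$ such that
$$\tilde\nabla_uv=\nabla_uv+\Upsilon(u)v+\Upsilon(v)u$$
is flat. We have $\tr\tilde R=\tr R+(n+1)\,\dd\Upsilon$, and $\tr R(u,v)=0$ because $P$ is symmetric. So locally $\Upsilon=\dd\varphi$. For any function $\varphi$ and $\Upsilon=\dd\varphi$, substitution shows that $e^{-2\varphi}h$ satisfies \eqref{metr} for $\tilde\nabla$, with $\tilde\mu=e^{-2\varphi}(\mu+h\Upsilon)$. This proves the first statement.

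For the second, let $\bar g=gL^{-1}$ and $N=N_L$. By \eqref{metr},
$$(\nabla_u\bar g)(v,w)=-\bar g(v,\mu)\bar g(u,w)-\bar g(w,\mu)\bar g(u,v).$$
In the curvature of $\bar\nabla=\nabla-\bar g\otimes\mu$ the terms quadratic in $\mu$ therefore cancel, leaving
$$\bar R(u,v)w=R(u,v)w-\bar g(v,w)Nu+\bar g(u,w)Nv.$$
Taking the trace in $u$ and using \eqref{R}, we find
\begin{equation}\label{Ric}
\operatorname{Ric}_{\bar g}=(n-2)P+(\kappa-\tr N)\,\bar g.
\end{equation}
If $\bar g$ is Einstein and $n\ge3$, then $P$ is proportional to $\bar g$. Two non-proportional Einstein metrics force $P=0$, so $\nabla$ is flat. The remaining claims follow from Lemma \ref{l33}.
\end{proof}

\section{Proof of Proposition \ref{p} and Theorem \ref{t2}}

\begin{proof}[Proof of Proposition \ref{p}]
By Lemma \ref{l32} it suffices to find a rigid subspace of $\cA$. Once (R1) is known, polarisation shows that $E(\Id)$ is scalar for any map $E$ as in (R2).

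(a) Put $A(a)=a_1A_1+a_2A_2$ for $a\in\C^2\setminus\{0\}$. Suppose that $F(a)$ commutes with $A(a)$ and is a homogeneous polynomial in $a$ of degree $e$. By regularity,
$$F(a)=\sum_{k<n}c_k(a)A(a)^k$$
with unique coefficients $c_k$. These are holomorphic on $\C^2\setminus\{0\}$ and homogeneous of degree $e-k$. By Hartogs' theorem they are polynomials, and they vanish for $k>e$. The cases $e=0$ and $e=1$ give (R1) and (R2) for the span of $\Id,A_1,A_2$.

(b) Complexify. The orthogonal complement $\cA^\perp\subset\Sym$ for the trace form has dimension $\ell\le n-2$. We claim that the set $Z$ of operators in $\cA$ of corank at least $2$ has codimension at least $3$.

For a plane $\Pi\subset V$, the operators vanishing on $\Pi$ form the complement $(\Pi\odot V)^\perp$. The space $\Pi\odot V$ has dimension $2n-1$ and consists of the quadratic forms vanishing on $\Pi^\perp$. Hence the operators in $\cA$ vanishing on $\Pi$ form a space of dimension
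$$\dim\cA-(2n-1)+j,\qquad j=\dim\bigl(\cA^\perp\cap(\Pi\odot V)\bigr).$$
Let $G_j$ be the set of planes with a given $j$. It suffices to show that $\dim G_j\le2n-4-j$. For $j=0$ this is the dimension of the Grassmannian.

A non-zero quadratic form vanishes on at most an $(n-2)$-dimensional family of subspaces of codimension $2$. Indeed, the family has dimension $n-2$ for rank at most $2$, has dimension $1$ for rank $3$ or $4$, and is empty otherwise. Counting pairs $([q],\Pi)$ with $0\neq q\in\cA^\perp\cap(\Pi\odot V)$, we obtain for $j\ge1$
$$\dim G_j+j-1\le(\ell-1)+(n-2)\le2n-5.$$
This proves the claim.

The non-regular elements of $\cA$ form the closed cone $Z+\C\Id$, whose image in $\cA/\C\Id$ has codimension at least $2$. So the pairs satisfying (a) form a non-empty Zariski open subset of $\cA\times\cA$, and this subset contains real pairs. Taking $\cA=\Sym$ proves the last statement of the proposition for $n\ge3$. For $n=2$, condition (a) just says that $\Id,A_1,A_2$ are independent.

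(c) Consider the span of $\Id$ and the operators $S_u=\mu\odot u$, $u\in\mu^\perp$. For $u\ne0$ the image of $S_u$ is $\operatorname{span}(\mu,u)$, and $S_u\mu=\ip\mu\mu u$. An operator commuting with all $S_u$ preserves all these planes, so it has $\mu$ as an eigenvector. Applying the $S_u$ to $\mu$ shows that it is scalar.

Let $E$ be as in (R2) and put $E_u=E(S_u)$. Then $E_u\mu=a(u)\mu+b(u)u$, and linearity in $u$ makes $a$ linear and $b$ constant. After subtracting $a(u)\Id+b\ip\mu\mu^{-1}S_u$, we have $E_u\mu=0$. Since $E_u$ commutes with $S_u$, also $E_uu=0$. On $\mu^\perp$ the form $\ip{E_uv}{w}$ is then skew in $u,v$ and symmetric in $v,w$, so it vanishes. Thus $E_u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Statement 1.} Write $D_L(\xi)=\ip{\nu_L}{\xi}\Id+D^\circ_L(\xi)$ with $D_L^\circ(\xi)$ trace-free. Near a given point, choose finitely many $A_i\in\cL$ with scalar common centraliser. Polarising Lemma \ref{l31} gives
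$$[A_i,D^\circ_L(\xi)]=-[L,D_{A_i}(\xi)].$$
So $D^\circ_L$ is a linear function of the value of $L$, with smooth coefficients independent of $L$. Denote such linear functions of the listed arguments by $O(\cdot)$. By \eqref{D},
$$\nabla^g_uL=\nu\odot u+O(L).$$
The Ricci identity gives $\nabla^g_u\nu\odot v-\nabla^g_v\nu\odot u=O(L,\nu)$. By contraction, the left-hand side determines the trace-free part of $\nabla^g\nu$. Hence
$$\nabla^g_u\nu=\rho u+O(L,\nu)$$
for a function $\rho$. The Ricci identity for $\nu$ then gives $\dd\rho=O(L,\nu,\rho)$.

Thus $(L,\nu,\rho)$ is locally a parallel section of a bundle of rank $(n+1)(n+2)/2$. Since $M$ is connected, $L$ is determined by these data at any one point. This proves the bound.

\emph{Statement 2.} Put
$$\cL^0_x=\{L:L(x)=0\},\quad \cL^1_x=\{L\in\cL^0_x:\nu_L(x)=0\},\quad U_x=\{\nu_L(x):L\in\cL^0_x\}.$$
Then $\dim\cL=\dim\cL(x)+\dim U_x+\dim\cL^1_x$. On an open dense set, $\cL^0_x$ and $\cL^1_x$ have locally constant dimensions and form smooth subbundles of $M\times\cL$. Let $x$ lie in this set, and let $x(t)$ be a curve through $x$ with velocity $u$.

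Extend $L\in\cL^0_x$ to a smooth family $L_t\in\cL^0_{x(t)}$, and let $\dot L\in\cL$ be its derivative at $t=0$. Differentiating $L_t(x(t))=0$ gives $\dot L(x)=-\nu_L\odot u$. Therefore $U_x\odot T_xM\subset\cL(x)$.

If $0\ne L\in\cL^1_x$, then $\rho(x)\ne0$. Choosing $L_t\in\cL^1_{x(t)}$, we get $\dot L(x)=0$ and $\nu_{\dot L}(x)=-\rho u$. Therefore
\begin{equation}\label{U}
\cL^1_x\neq0\quad\Longrightarrow\quad U_x=T_xM.
\end{equation}

If $U_x$ contains a non-null vector, then $\cL(x)$ is rigid by Proposition \ref{p}(c). Otherwise $U_x$ is totally null, so $\dim U_x\le d$ and $\cL^1_x=0$. Then $\dim\cL(x)\ge n(n-1)/2+2$, and $\cL(x)$ is rigid by Proposition \ref{p}(b).

So $\cL(x)$ is rigid on an open dense set. Near every point of $M$ some $L\in\cL$ is non-scalar, so the field $c$ in \eqref{Dc} extends smoothly to $M$. By continuity, \eqref{Dc}, \eqref{metr} and \eqref{R} hold everywhere, with $P$ symmetric. The proof of Theorem \ref{t1} now applies at every point.

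\emph{Statement 3.} For $n=2$, (R1) gives $\cL(x)=\Sym$, which is rigid. So Lemmas \ref{l33} and \ref{l34} apply, although $P$ need not be symmetric. By \eqref{Ric}, the Gaussian curvature of $gL^{-1}$ is
$$K_L=h^{ij}P_{ij}-\kappa_L.$$
This expression is linear in $L$. Since $L+t\Id$ is locally invertible for large $t$, it is constant for every $L$ in a Poisson pencil.

Let $L(x)=0$, so that $\mu_L(x)=\nu_L(x)$. At $x$, equations \eqref{metr} and \eqref{R} give
$$\nabla_l\nabla_k\mu^i=-\mu^iP_{kl}-\delta^i_lP_{ks}\mu^s+\delta^i_k\,\partial_l\kappa .$$
The Ricci identity, contracted over $i$ and $k$, yields $\dd\kappa=P(\mu,\cdot)-3P(\cdot,\mu)$. Hence at $x$
$$0=\dd K_L=P(\mu,\cdot)+P(\cdot,\mu)-\dd\kappa=4P(\cdot,\mu).$$
If $\dim\cL\ge5$, the dimension count and \eqref{U} give $U_x=T_xM$ on a dense set. So $P=0$ and $\nabla$ is flat.
\end{proof}

\begin{Ex}\label{e2}
Let $n=2$ and $x^1>0$. Consider the tensors $x^1h$, where $h$ is given by \eqref{std} with $K=0$ and $a^{11}=0$. They form a four-dimensional space whose values span all symmetric matrices. The common factor $x^1$ does not affect the Nijenhuis condition.

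By Lemma \ref{l33}, the Laplacian of the flat metric $h^{-1}$ is $h^{ij}\partial_i\partial_j+2b^k\partial_k$. It annihilates $\log x^1$, so all the metrics $(x^1h)^{-1}$ are flat and we have a Poisson pencil. Its connection $\nabla$ is the projective change of the trivial connection by $\Upsilon=-\dd\log f$, where $f=\sqrt{x^1}$. Then $P_{ij}=f^{-1}\partial_i\partial_jf\neq0$, so the pencil is not standard.
\end{Ex}

\section{Proof of Theorem \ref{t3}}

Now $g$ is flat and we use flat coordinates. Write $D=D_L$, and define a symmetric product of vectors by $\ip{u\circ v}{\xi}=\ip{D(\xi)u}{v}$. For an invertible self-adjoint Nijenhuis operator $L$ and $\bar g=gL^{-1}$, put
$$\Omega_L(u,v,\xi,\eta)=\bar g\bigl(\bar R(u,v)L\xi,L\eta\bigr).$$
The metric $\bar g$ has constant curvature $K$ exactly when $\Omega_L=KI$, where
$$I(u,v,\xi,\eta)=\ip u\eta\ip v\xi-\ip u\xi\ip v\eta.$$

By \eqref{D} and Lemma \ref{l31}, the formula $\bar\nabla_u(L\xi)=L\partial_u\xi+D(\xi)u$ defines a metric and torsion-free connection for $\bar g$. For constant fields it gives
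$$\bar g(\bar\nabla_u\bar\nabla_vL\xi,L\eta)=\ip{(\partial_uD(\xi))v}{\eta}-\ip{L^{-1}D(\xi)v}{D(\eta)u}.$$
Skew-symmetrising in $u,v$, we obtain
\begin{equation}\label{Om}
\Omega_L=\ip{(\partial_uD(\xi))v-(\partial_vD(\xi))u}{\eta}+\ip{L^{-1}[D(\xi),D(\eta)]v}{u}.
\end{equation}
Finally, let $Q=Q(z)=(z\Id-L)^{-1}$ and
$$\Theta(z)=\ip{Q(u\circ\eta)}{v\circ\xi}-\ip{Q(u\circ\xi)}{v\circ\eta}.$$

\begin{Lemma}\label{l51}
Let $L$ be a Nijenhuis operator and let $g$ and $gL^{-1}$ be flat. If $L$ is gl-regular on a dense set, these metrics are Poisson-compatible. Whenever they are Poisson-compatible:
\begin{itemize}
\item[(i)] $(\partial_u\circ)(v,w)$ is symmetric in $u,v,w$;
\item[(ii)] $\Omega_{f(L)}$ is linear in the polynomial $f$;
\item[(iii)] for large $z$,
$$\Theta(z)=-\sum_{k\ge0}z^{-k-1}\,\Omega_{L^k}\bigl(u,v,(z\Id-L)\xi,(z\Id-L)\eta\bigr).$$
\end{itemize}
\end{Lemma}
\begin{proof}
Replacing $L$ by $L+t\Id$ does not change $D$. Letting $t\to\infty$ in \eqref{Om}, we see that Poisson-compatibility is equivalent to the vanishing of both terms of \eqref{Om}. At gl-regular points the $D(\xi)$ are polynomials in $L$, so they commute. This proves the first claim. The vanishing of the first term of \eqref{Om} is (i).

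The operators $\sum_{a+b=k-1}L^bD(L^a\xi)$ are self-adjoint and satisfy \eqref{D} for $L^k$, so they equal $D_{L^k}(\xi)$. Hence all $D_{f(L)}(\xi)$ commute with each other and with $L$. Only the first term of \eqref{Om} survives for $f(L)$, which proves (ii). The same applies to $Q=\sum z^{-k-1}L^k$, since this series converges locally uniformly together with its derivatives.

The metric $G=gQ^{-1}=g(z\Id-L)$ has $\nabla^G_uv=-Q(u\circ v)$ for constant fields, by the definition of $D$. Using (i), we get $G(R^G(u,v)\xi,\eta)=-\Theta(z)$. The left-hand side is $\Omega_Q(u,v,Q^{-1}\xi,Q^{-1}\eta)$, which proves (iii).
\end{proof}

In particular, if $gL^{-k}$ is flat for $k\le r$, then
\begin{equation}\label{asy}
\Theta(z)=-z^{-r}\,\Omega_{L^{r+1}}+O(z^{-r-1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix any point, and let $m$ be the minimal polynomial of $L$ there. Then $m(z)\Theta(z)$ is a polynomial in $z$. If $r=n+1$, this polynomial tends to zero at infinity by \eqref{asy}. So $\Theta=0$, and Lemma \ref{l51} gives $\Omega_{f(L)}=0$ for all $f$. This is the first statement.

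For the second, \eqref{asy} with $r=n$ and $K\ne0$ forces $\deg m=n$ and
\begin{equation}\label{gauss}
\Theta(z)=-KI/\chi(z).
\end{equation}
Thus $L$ is gl-regular. Choose a cyclic vector $e$, so that the tangent space is $V=\mathfrak ae$, where $\mathfrak a=\R[t]/(\chi)$ and $t$ acts as $L$. Let $\varepsilon(a)$ be the coefficient of $t^{n-1}$ in $a\in\mathfrak a$. The pairing $\varepsilon(ab)$ is non-degenerate, so $\ip{ae}{be}=\varepsilon(wab)$ for an invertible $w\in\mathfrak a$. Also $\varepsilon\bigl((z-t)^{-1}\bigr)=1/\chi(z)$, and the elements $(z-t)^{-1}$ span $\mathfrak a$.

Define an $\mathfrak a$-linear operator $B$ on the free module $\mathfrak a\otimes V$ by $u\circ v=\ip{Bu}{v}\,e$ for $u,v\in V$, extending $g$ bilinearly over $\mathfrak a$. Then \eqref{gauss} becomes
\begin{equation}\label{BK}
Bu\wedge Bv=-Kw^{-1}\,u\wedge v.
\end{equation}
This is the Gauss equation of a hypersurface of constant curvature, with scalars in $\mathfrak a$.

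Let $n\ge3$. We argue as in the classical Beez--Killing theorem. Wedging \eqref{BK} with $Bu$ gives $Bu\wedge u\wedge v=0$ for all $v$, so $Bu\wedge u=0$. Applying this to basis vectors and their pairwise sums gives $B=b\Id$ with $b\in\mathfrak a$. Here $b^2=-Kw^{-1}$ is invertible.

Thus $u\circ v=\ip uv\lambda$ with a cyclic vector $\lambda=be$. By \eqref{D}, $\partial_uL=\lambda\odot u$, which is geodesic compatibility. Moreover,
\begin{equation}\label{dchi}
\partial_u\chi(z)=-\chi(z)\tr(Q\,\partial_uL)=-2\chi(z)\ip{Q\lambda}{u}.
\end{equation}
The vectors $Q(z)\lambda$ span $V$, so the $\dd\sigma_i$ are independent. By \eqref{gauss}, $\ip{Q\lambda}{\lambda}=-K/\chi(z)$. Using $Q(z)Q(y)=(Q(z)-Q(y))/(y-z)$, we obtain
$$g^{-1}\bigl(\dd\chi(z),\dd\chi(y)\bigr)=-4K\,\frac{\chi(z)-\chi(y)}{z-y},$$
that is, $g^{-1}=4Kg_*^{-1}$.

Let $n=2$. By regularity, $D(\xi)=\ip{ae}{\xi}\Id+\ip{be}{\xi}L$ for some $a,b\in\mathfrak a$. So $B=a\otimes\Id+b\otimes L$, and by \eqref{BK} the element
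$$\det B=(a+bt)\bigl(a+b(\tr L-t)\bigr)$$
is invertible. Hence $\zeta=(a+bt)e$ is a cyclic vector. By \eqref{D}, $\operatorname{grad}\tr L=2\zeta$ and $\operatorname{grad}\tr L^2=4L\zeta$. So $L$ is differentially non-degenerate at every point, and \cite[Theorem 5]{BKM} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t4}}

Lemma \ref{l51} applies. Near a point where the eigenvalues $x_1,\dots,x_n$ are distinct, choose a complex orthonormal eigenframe $e_1,\dots,e_n$. The operators $D(\xi)$ are diagonal in this frame, so $e_i\circ e_j=\delta_{ij}V_i$ for certain vectors $V_i$. Put $V_i^k=\ip{V_i}{e_k}$.

For $i\ne j$, evaluate \eqref{asy} with $r=n-1$ on $(e_i,e_j,e_j,e_i)$. Since $\chi\Theta$ is a polynomial, we get $\ip{QV_i}{V_j}=-K(z-s_{ij})/\chi(z)$ for some $s_{ij}=s_{ji}$. Taking residues,
\begin{equation}\label{VV}
V_i^kV_j^k=-K\,\frac{x_k-s_{ij}}{\chi'(x_k)}\qquad(i\neq j,\ 1\le k\le n).
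\end{equation}

\begin{Lemma}\label{l61}
At each such point, at least $n-1$ of the vectors $V_i$ coincide.
\end{Lemma}
\begin{proof}
Suppose first that all $s_{ij}$ equal $s$. If $x_k\ne s$, then \eqref{VV} shows that all $V_i^k$ are equal. There is at most one $k$ with $x_k=s$, and for this $k$ at most one $V_i^k$ is non-zero. The claim follows.

Otherwise, after renumbering, $a=s_{12}$ differs from $b=s_{13}$. For distinct $i,j,l,m$, the polynomials $(t-s_{ij})(t-s_{lm})$ and $(t-s_{il})(t-s_{jm})$ agree at all $x_k$ by \eqref{VV}, so they are equal. For $l>3$ this gives $s_{2l}=a$, $s_{3l}=b$ and $\{s_{1l},s_{23}\}=\{a,b\}$. Interchanging $2$ and $3$ if necessary, assume that $s_{23}=a$. Then $s_{1l}=b$, and comparing $\{s_{lm},s_{13}\}$ with $\{s_{1l},s_{3m}\}$ gives $s_{lm}=b$ for $l,m>3$.

So $s_{2j}=a$ and $s_{jl}=b$ for all $j,l\ne2$. For each $k$ we have $x_k\ne a$ or $x_k\ne b$. In either case \eqref{VV} shows that the $V_j^k$ with $j\ne2$ are equal; in the second case we use $n-1\ge3$.
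\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Suppose that at some point the $V_i$ are not all equal. By Lemma \ref{l61} and continuity, after renumbering we have $V_2=\dots=V_n=\nu$ and $\rho=V_1-\nu\ne0$ on a neighbourhood. Thus
$$u\circ v=\ip uv\nu+\ip u{e_1}\ip v{e_1}\rho.$$
Differentiating $Le_1=x_1e_1$ and using \eqref{D}, we find for $j>1$
$$\ip{\partial_{e_j}e_1}{e_j}=\frac{V_j^1}{x_1-x_j},\qquad \ip{\partial_{e_1}e_1}{e_j}=\frac{V_1^j}{x_1-x_j}.$$
By Lemma \ref{l51}(i), $(\partial_{e_1}\circ)(e_j,e_j)=(\partial_{e_j}\circ)(e_1,e_j)$, that is,
$$\partial_{e_1}\nu=\frac{\ip\nu{e_1}}{x_1-x_j}\,\rho\qquad(j>1).$$
Since $x_2\ne x_3$, it follows that $\ip\nu{e_1}=0$ and $\partial_{e_1}\nu=0$ on the neighbourhood. Then $V_2^1=0$, so $s_{12}=x_1$ by \eqref{VV}. Differentiating $\ip\nu{e_1}=0$ along $e_1$ gives
$$0=\sum_{k>1}\frac{V_2^kV_1^k}{x_1-x_k}=\sum_{k>1}\frac K{\chi'(x_k)}=-\frac K{\chi'(x_1)},$$
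a contradiction.

Hence $u\circ v=\ip uv\lambda$ on a dense set, and so everywhere. This is geodesic compatibility.

By Lemma \ref{l51}(i), $\lambda$ is parallel. So $\Phi=\ip{Q\lambda}{\lambda}$ satisfies $\partial_u\Phi=2\Phi\ip{Q\lambda}{u}$, and by \eqref{dchi} the polynomial $\chi\Phi=-K(z-s)$ does not depend on the point. When the eigenvalues serve as coordinates, $\dd x_k=2\ip\lambda{e_k}\ip{e_k}{\cdot}$. Then \eqref{VV} gives $g^{kk}=-4K(x_k-s)/\chi'(x_k)$. This is the stated formula, and it extends to all differentially non-degenerate points by continuity.
\end{proof}

\begin{Ex}\label{e3}
Let $n\ge3$, let $L$ be the companion operator, and put $g=\sigma_1^{-2}g_*$ on a domain where $\sigma_1\sigma_n\ne0$. For $k\le n-1$, the form $\dd\sigma_1$ is parallel for the flat metric $g_*L^{-k}$ \cite[Corollary 6.1]{BKM}. Its squared length in this metric is $-\sum_ix_i^k/\chi'(x_i)$, which is $0$ for $k\le n-2$ and $-1$ for $k=n-1$.

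If $\sigma$ is an affine function for a flat metric $\bar g$, then $\sigma^{-2}\bar g$ has constant curvature $-|\dd\sigma|^2_{\bar g}$. So $gL^{-k}$ is flat for $k\le n-2$, and $gL^{-n+1}$ has curvature $1$.

However, $g$ and $L$ are not geodesically compatible. If they were, $\dd\sigma_1=2\ip\lambda\cdot$ would be parallel for $g$ by Lemma \ref{l51}(i), whereas $\nabla^g\dd\sigma_1=2\sigma_1^{-1}\,\dd\sigma_1\otimes\dd\sigma_1\ne0$. Thus the number of flat metrics in Theorem \ref{t4} cannot be reduced.
\end{Ex}

\end{document}
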